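\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\title{Cylinders in intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a very general complete intersection of $k$ quadrics in $\mathbb{P}^N$
contains no cylinder if $k$ is large and $N\leqslant k^{5/4}$.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{cylinder} in a projective variety $X$ is a Zariski open subset isomorphic to $Z\times\mathbb{A}^1$ for some variety $Z$.
If $X$ contains one, it is called \emph{cylindrical}.
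Kishimoto, Prokhorov, and Zaidenberg showed in \cite{KPZ} that cylinders are responsible for the actions of the additive group on affine cones.
This led to the problem of deciding which Fano varieties are cylindrical, see the surveys \cite{CPPZ,DKKW}.
For smooth del Pezzo surfaces, the anticanonical cones with such actions are known by \cite{CPW}.
For smooth Fano threefolds, the problem has recently been reduced to three deformation families, see \cite{Virin,AFMY}.

In higher dimensions, the problem is open already for intersections of quadrics.
Let $X$ be a smooth complete intersection of $k$ quadrics in $\mathbb{P}^N$, and let $H$ be its hyperplane section. Then
\begin{equation}
\label{equation:Chern}\tag{$\clubsuit$}
\mathrm{ch}_j\big(T_X\big)=\frac{N+1-2^jk}{j!}\,H^j
\end{equation}
for every $j\geqslant 1$. In particular, $X$ is a Fano variety if and only if $N\geqslant 2k$.
Cylinders in intersections of two quadrics were constructed in \cite{PZ}.
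For any $k$, one obtains a cylinder from a large linear subspace of $X$ as soon as $N$ is about $k^2/2$, see Section~\ref{section:large}.
On the other hand, each positivity condition coming from \eqref{equation:Chern} is linear in $k$.
This raises the following question.

\begin{question*}
Is there a constant $c$ such that every smooth complete intersection of $k$ quadrics in $\mathbb{P}^N$ with $N\geqslant ck$ is cylindrical?
\end{question*}

The usual obstructions say little here.
If $k=3$ and $N=6$, then $X$ is irrational by~\cite{Beauville}, and a cylindrical Fano threefold must be rational.
A cylindrical variety is ruled, but the non-ruledness results in \cite{Kollar,Braune} need equations of higher degree.
Hassett, Pirutka, and Tschinkel \cite{HPT}, and then Nicaise and Ottem \cite{NO}, proved stable irrationality of very general intersections of quadrics of small index.
However, starting from dimension four, stable irrationality does not exclude cylinders.
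To our knowledge, no smooth intersection of quadrics of index at least $3$ has been shown to be non-cylindrical.

We answer the question in the negative, with a bound that is polynomially larger than $k$.

\begin{maintheorem*}
Fix a real number $\kappa<\log_4 6=1.292\ldots$.
Then there is an integer $k_0$ such that a very general complete intersection of $k\geqslant k_0$ quadrics in $\mathbb{P}^N$ contains no cylinder whenever
\begin{equation}
\label{equation:main}\tag{$\heartsuit$}
k<N\leqslant k^{\kappa}.
\end{equation}
\end{maintheorem*}

Taking $N=\lfloor k^{5/4}\rfloor$, and applying \eqref{equation:Chern} and Lemma~\ref{lemma:cone} below, we get

\begin{corollary*}
For every positive integer $j$ and every $\delta>0$, there is a smooth Fano complete intersection of quadrics $X$ with the following properties:
\begin{itemize}
\item the classes $\mathrm{ch}_1(T_X),\ldots,\mathrm{ch}_j(T_X)$ are positive;
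\item the index of $X$ is larger than $(1-\delta)\dim(X)$;
\item the affine cone over $X$ has no non-trivial action of the additive group.
\end{itemize}
\end{corollary*}

Main Theorem does not find the exact dimension in which cylinders appear.
We cannot close the gap between the exponent $\log_46$ in \eqref{equation:main} and the exponent $2$ in Section~\ref{section:large}.
Also, we make no claim about rationality or ruledness.

The proof degenerates $X$ to a reducible variety whose affine cone has no locally nilpotent derivations.
Thus, we follow the strategy of Koll\'ar \cite{Kollar}, with ruledness replaced by the existence of such a derivation.
The use of degenerations and leading terms to study these derivations goes back to Makar-Limanov \cite{ML}.
The role of anisotropic forms over rational function fields is similar to the one they play in Schreieder's work \cite{Schreieder}.
In our case, all equations are quadratic, so that the coefficients of these forms cannot be arbitrary monomials.
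We get around this by using lattice points in a ball of large dimension, in the spirit of Behrend's construction \cite{Behrend}.

In Section~\ref{section:proof}, we deduce Main Theorem from Propositions~\ref{proposition:midpoints} and \ref{proposition:lattice},
and we work out one explicit case in Example~\ref{example:52}.
Proposition~\ref{proposition:midpoints} is proved in Section~\ref{section:anisotropic}.
Section~\ref{section:large} contains the construction of cylinders for large $N$.
Proposition~\ref{proposition:lattice} belongs to the geometry of numbers, and we prove it in Appendix~\ref{section:lattice}.

\medskip

\textbf{Notation and conventions.}
The ground field is $\mathbb{C}$ unless another field is named.
A very general point of an irreducible variety is a point outside a countable union of proper closed subsets.
A $\mathbb{C}$-algebra is \emph{rigid} if it has no non-zero locally nilpotent derivations.
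We use two standard facts from \cite{Freudenburg}.
First, a finitely generated $\mathbb{Z}$-graded algebra that is not rigid has a non-zero homogeneous locally nilpotent derivation.
Second, if $\partial$ is a locally nilpotent derivation of a domain and $f$ divides $\partial f$, then $\partial f=0$.

\section{The proof}
\label{section:proof}

Let $X$ be a smooth complete intersection in $\mathbb{P}^N$ given by quadratic forms $Q_1,\ldots,Q_k$. Put
\begin{equation}
\label{equation:ring}
R=\mathbb{C}[x_0,\ldots,x_N]/(Q_1,\ldots,Q_k).
\end{equation}
If $N<2k$, then the divisor $K_X\sim(2k-N-1)H$ is effective, so that $X$ is not uniruled and contains no cylinder.
Hence, we may assume that $N\geqslant 2k$. We also assume that $k\geqslant 3$, which gives $\dim(X)\geqslant 3$.

\subsection{Affine cones.}

By the Lefschetz theorem, the group $\mathrm{Pic}(X)$ is generated by $H$.
Therefore, the criterion in \cite{KPZ} takes the following form.

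\begin{lemma}
\label{lemma:cone}
The variety $X$ is cylindrical if and only if $R$ is not rigid.
\end{lemma}

Let us recall the proof of the implication needed for Main Theorem.
Let $U\cong Z\times\mathbb{A}^1$ be a cylinder in $X$.
Shrinking $Z$, we may assume that $Z$ is affine and $\mathcal{O}_U(H)$ is trivial.
Then $X\setminus U$ is the zero set of a homogeneous element $f\in R$, and
$$
R[f^{-1}]=\mathcal{O}(Z)[t,\sigma^{\pm 1}],
$$
where $t$ is the coordinate on $\mathbb{A}^1$, and $\sigma$ trivializes $\mathcal{O}_U(H)$.
Since $f$ is a unit of this ring, it does not depend on $t$.
Thus, for $e\gg 0$, the derivation $f^e\frac{\partial}{\partial t}$ is locally nilpotent and preserves $R$.

\subsection{Families of cones.}

Let $\mathcal{U}$ be the set of all regular sequences $(Q_1,\ldots,Q_k)$ of quadratic forms in $x_0,\ldots,x_N$.
It is an open subset of an affine space.
The algebra \eqref{equation:ring} is defined for every point of $\mathcal{U}$, including the points that give singular or reducible intersections.

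\begin{lemma}
\label{lemma:specialization}
If the algebra \eqref{equation:ring} is rigid for one point of $\mathcal{U}$, then it is rigid for a very general point of $\mathcal{U}$.
\end{lemma}

\begin{proof}
The Hilbert function of $R$ is constant on $\mathcal{U}$.
Hence, the graded pieces $R_n$ form vector bundles $\mathcal{R}_n$ on $\mathcal{U}$.
Fix integers $e\geqslant -1$ and $n\geqslant 1$.
A derivation $\partial$ of $R$ of degree $e$ is the same as a collection of elements $g_i=\partial x_i\in R_{e+1}$ such that
$$
\sum_{i=0}^{N}g_i\frac{\partial Q_j}{\partial x_i}=0
$$
in $R_{e+2}$ for every $j$.
Thus, non-zero derivations of degree $e$, taken up to scaling, form a closed subset in the projectivization of the bundle $\mathcal{R}_{e+1}^{\oplus(N+1)}$.

Locally on this subset, we can lift $g_0,\ldots,g_N$ to polynomials whose coefficients are regular functions.
Computing with these lifts, we see that the conditions
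$$
\partial^nx_0=\cdots=\partial^nx_N=0
$$
are also closed. Let $\mathcal{U}_{e,n}$ be the image in $\mathcal{U}$ of the resulting closed subset.
It is closed, because a projective bundle is proper over its base.

The algebra $R$ fails to be rigid exactly over the union of the countably many sets $\mathcal{U}_{e,n}$.
By assumption, none of them is equal to $\mathcal{U}$.
\end{proof}

\subsection{Anisotropic systems.}

Fix positive integers $M$, $m$, $r$, $s$. Let $z=(z_1,\ldots,z_M)$ and $y=(y_1,\ldots,y_m)$.
By a \emph{system of type $(M,m,r,s)$}, we mean equations
\begin{equation}
\label{equation:system}
\left\{\aligned
&q_1(z)=\cdots=q_s(z)=0,\\
&\ell_1(y,z)=\cdots=\ell_r(y,z)=0,
\endaligned\right.
\end{equation}
where each $q_i$ is a quadratic form, each $\ell_j$ is a bilinear form, and all coefficients are complex numbers.
We say that \eqref{equation:system} is \emph{anisotropic} if it has no non-zero solution $z\in\mathbb{C}(y)^M$.
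If an anisotropic system exists, we say that the quadruple $(M,m,r,s)$ is \emph{admissible}.

\begin{lemma}
\label{lemma:admissible}
Suppose that $(M,m,r,s)$ is admissible. Then
\begin{itemize}
\item[(i)] a very general system of type $(M,m,r,s)$ is anisotropic;
\item[(ii)] the quadruple stays admissible if we decrease $M$ or increase $m$, $r$, or $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearing denominators, we only have to consider solutions in $\mathbb{C}[y]^M$.
Non-zero polynomial vectors of degree at most $e$, taken up to scaling, form a projective space.
Hence, the systems with such a solution form a closed subset for every $e$. This gives~(i).

To decrease $M$, set some of the variables $z_i$ equal to zero. To increase $r$ or $s$, add arbitrary equations.
To increase $m$, keep the equations unchanged: a non-zero polynomial solution stays non-zero if we replace the new variables by general complex numbers.
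\end{proof}

\subsection{Reducible intersections of quadrics.}

Now we turn an anisotropic system into a rigid algebra.

\begin{proposition}
\label{proposition:rigid}
Let $(M,m,r,s)$ be an admissible quadruple such that $M\geqslant r+s+2$ and $m\geqslant r+2$.
Then there is a regular sequence of $m+r+s$ quadratic forms in $2m+M$ variables for which the algebra \eqref{equation:ring} is rigid.
\end{proposition}

To prove this, choose a very general system \eqref{equation:system}, and choose general bilinear forms $h_1(y,z),\ldots,h_s(y,z)$.
Let $A$ be the quotient of $\mathbb{C}[y,z]$ by the equations
\begin{equation}
\label{equation:A}
\left\{\aligned
&q_i(z)+h_i(y,z)=0\quad\text{for } 1\leqslant i\leqslant s,\\
&\ell_j(y,z)=0\quad\text{for } 1\leqslant j\leqslant r.
\endaligned\right.
\end{equation}
Put $Y=\mathrm{Spec}(A)$ and $n=m+M-r-s$.

\begin{lemma}
\label{lemma:domain}
The algebra $A$ is a domain of dimension $n$ that contains $\mathbb{C}[y]$.
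The system \eqref{equation:system} has no non-zero solution over the field $\mathrm{Frac}(A)$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\mathbb{C}^{m+M}$ be the open subset where $y\ne 0$ and $z\ne 0$.
Each equation in \eqref{equation:A} is a general member of a linear system without base points in $\Omega$.
By Bertini's theorem, the scheme $Y\cap\Omega$ is smooth of pure dimension $n$ or empty.
The set $Y\setminus\Omega$ is the union of
$$
\{z=0\}\quad\text{and}\quad\{y=0,\ q_1=\cdots=q_s=0\}.
$$
Their dimensions are $m$ and $M-s$, and both numbers are at most $n-2$.
Since every component of $Y$ has dimension at least $n$, we see that $Y$ is a complete intersection that is smooth in codimension one.
Then $Y$ is normal. It is a cone, so that it is connected. Thus, $A$ is a domain.

The projection $Y\to\mathbb{C}^m$ has the section $z=0$, which gives $\mathbb{C}[y]\subset A$.
Let $Y_\eta$ be its generic fiber. This is an integral variety over $\mathbb{C}(y)$ with function field $\mathrm{Frac}(A)$.
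Since $r+s\leqslant M$, the linear forms $h_i(y,\cdot)$ and $\ell_j(y,\cdot)$ are linearly independent over $\mathbb{C}(y)$.
Hence, $z=0$ is a smooth $\mathbb{C}(y)$-point of $Y_\eta$.

Let $W\subset\mathbb{P}^{M-1}_{\mathbb{C}(y)}$ be the subscheme given by \eqref{equation:system}.
A non-zero solution over $\mathrm{Frac}(A)$ gives a rational map $Y_\eta\dasharrow W$.
By the Lang--Nishimura theorem \cite[Theorem~3.6.11]{Poonen}, a proper scheme over a field has a rational point
if it receives a rational map from an integral variety with a smooth rational point.
Then $W$ has a $\mathbb{C}(y)$-point, which contradicts Lemma~\ref{lemma:admissible}.
\end{proof}

\begin{lemma}
\label{lemma:vertical}
Let $\partial$ be a locally nilpotent derivation of $A$ such that $\partial y_1=\cdots=\partial y_m=0$. Then $\partial=0$.
\end{lemma}

\begin{proof}
Suppose that $\partial\ne 0$. The homomorphism $\exp(t\partial)\colon A\to A[t]$ fixes $y$, and it sends the vector $z$ to
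$$
z(t)=vt^e+\text{terms of lower degree in } t,
$$
where $e\geqslant 1$, and $v$ is a non-zero vector in $A^M$.
The pair $(y,z(t))$ satisfies \eqref{equation:A}.
The coefficient of $t^{2e}$ in the first group of equations gives $q_i(v)=0$.
The coefficient of $t^e$ in the second group gives $\ell_j(y,v)=0$.
This is impossible by Lemma~\ref{lemma:domain}.
\end{proof}

To force the condition in Lemma~\ref{lemma:vertical}, we glue $2^m$ copies of $Y$ along the divisors $y_i=0$.

\begin{proof}[Proof of Proposition~\ref{proposition:rigid}]
Introduce variables $a_1,b_1,\ldots,a_m,b_m$, and put $y_i=a_i+b_i$.
Let $R$ be the quotient of $\mathbb{C}[a,b,z]$ by the equations \eqref{equation:A} and
$$
a_1b_1=\cdots=a_mb_m=0.
$$
For a subset $I\subset\{1,\ldots,m\}$, let $P_I$ be the ideal in $R$ generated by all $a_i$ with $i\in I$ and all $b_i$ with $i\notin I$.
Then $R/P_I\cong A$, and every prime ideal of $R$ contains some $P_I$.
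Thus, $R$ has dimension $n$, and our $m+r+s$ quadratic forms in $2m+M$ variables form a regular sequence.
The ideals $P_I$ are the minimal primes of $R$.

The element $y_1\cdots y_m$ lies in none of these ideals.
After inverting it, the algebra $R$ becomes a product of $2^m$ copies of a localization of $A$.
Hence, $R$ is generically reduced. Being a complete intersection, it is reduced.

Let $\partial$ be a locally nilpotent derivation of $R$. We claim that it preserves each $P_I$. Put
$$
w=\prod_{i\in I}b_i\prod_{i\notin I}a_i.
$$
Then $w\notin P_I$, and $wf=0$ for every $f\in P_I$.
Applying $\partial$ to this equality and multiplying by $w$, we get $w^2\partial f=0$, so that $\partial f\in P_I$.

Thus, $\partial$ induces a locally nilpotent derivation $\partial_I$ of the domain $R/P_I\cong A$.
Fix $i$, and let $J$ be the subset that differs from $I$ exactly in the element $i$.
The ideal $P_I+P_J$ is preserved by $\partial$, and its image in $A$ is the principal ideal $(y_i)$.
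Then $y_i$ divides $\partial_Iy_i$, which gives $\partial_Iy_i=0$.
By Lemma~\ref{lemma:vertical}, we have $\partial_I=0$ for every $I$.
Since $R$ is reduced, this implies that $\partial=0$.
\end{proof}

\begin{corollary}
\label{corollary:range}
Let $(M,m,r,s)$ be an admissible quadruple. Suppose that
$$
k\geqslant r+s+\max\{m,r+2\}\quad\text{and}\quad 2k\leqslant N\leqslant 2(k-r-s)+M-1.
$$
Then a very general complete intersection of $k$ quadrics in $\mathbb{P}^N$ contains no cylinder.
\end{corollary}

\begin{proof}
Put $m^\prime=k-r-s$ and $M^\prime=N+1-2m^\prime$. Then $m^\prime\geqslant\max\{m,r+2\}$ and
$$
r+s+2\leqslant 2(r+s)+1\leqslant M^\prime\leqslant M.
$$
By Lemma~\ref{lemma:admissible}, the quadruple $(M^\prime,m^\prime,r,s)$ is admissible.
Now apply Proposition~\ref{proposition:rigid} and Lemmas~\ref{lemma:specialization} and \ref{lemma:cone}.
\end{proof}

\subsection{Midpoints.}

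We need admissible quadruples in which $M$ is much larger than the other entries.
They come from the following combinatorial data.
Let $V$ and $S$ be non-empty finite subsets of $\mathbb{Z}^d$, and let $p$ be a positive integer. Consider the condition
\begin{equation}
\label{equation:star}\tag{$\bigstar$}
\boxed{\begin{array}{c}
\text{among any $p+1$ distinct points of $V$ that are congruent modulo $2\mathbb{Z}^d$,}\\
\text{there are two distinct points whose midpoint lies in $S$.}
\end{array}}
\end{equation}

\begin{proposition}
\label{proposition:midpoints}
Suppose that \eqref{equation:star} holds. Let $c$ be the number of classes modulo $2\mathbb{Z}^d$ that meet $V$.
Then the quadruple
$$
\big(M,\ |S|+c,\ pc,\ p|S|\big)
$$
is admissible for some $M\geqslant |V|/p$.
\end{proposition}

\begin{example}
\label{example:52}
Let $S=\{e_1,\ldots,e_6\}$ be the standard basis of $\mathbb{Z}^6$.
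Let $V$ consist of the vectors $e_i+e_j-e_l$ with distinct $i$, $j$, $l$.
Then $|V|=60$ and $c=20$. Each class contains three points of $V$, and the midpoint of any two of them lies in $S$.
Thus, \eqref{equation:star} holds with $p=1$, so that $(60,26,20,6)$ is admissible.
By Corollary~\ref{corollary:range}, a very general intersection of $52$ quadrics in $\mathbb{P}^{111}$ contains no cylinder.
This is a Fano variety of index $8$.
\end{example}

For large $d$, one can do much better.

\begin{proposition}
\label{proposition:lattice}
For every $\varepsilon\in(0,1)$, there is an integer $p\geqslant 2$ with the following property.
For every sufficiently large $d$, there are subsets $V$ and $S$ in $\mathbb{Z}^d$ that satisfy \eqref{equation:star} and
$$
|V|\geqslant 6^{d/2}4^{-\varepsilon d},\qquad |S|\leqslant 2^d.
$$
\end{proposition}

\subsection{End of the proof.}

Choose $\varepsilon\in(0,\frac{1}{2})$ such that $\kappa<\log_46-2\varepsilon$, and take $p$ from Proposition~\ref{proposition:lattice}.
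For large $k$, let $d$ be the integer such that
$$
4p\cdot 2^d\leqslant k<8p\cdot 2^d.
$$
By Propositions~\ref{proposition:midpoints} and \ref{proposition:lattice} and Lemma~\ref{lemma:admissible},
there is an admissible quadruple $(M,m,r,s)$ with $m=2^{d+1}$, $r=s=p\cdot 2^d$, and
$$
M\geqslant\frac{1}{p}\big(2^d\big)^{\log_46-2\varepsilon}\geqslant\frac{1}{p}\Big(\frac{k}{8p}\Big)^{\log_46-2\varepsilon}.
$$
If $k$ is large enough, then $M\geqslant k^\kappa+1$. Moreover, we have
$$
r+s+\max\{m,r+2\}=3p\cdot 2^d+2\leqslant k.
$$
Hence, Corollary~\ref{corollary:range} applies to every $N$ with $2k\leqslant N\leqslant k^\kappa$.
This proves Main Theorem.

\section{Construction of anisotropic systems}
\label{section:anisotropic}

In this section, we prove Proposition~\ref{proposition:midpoints}.

\subsection{Two lemmas on quadratic forms.}

The first lemma is known, cf. \cite{CTL}.

\begin{lemma}
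\label{lemma:generic}
Let $g_1,\ldots,g_s$ be quadratic forms on $\mathbb{C}^n$ whose only common zero is the origin.
Then the form $u_1g_1+\cdots+u_sg_s$ is anisotropic over the field $\mathbb{C}(u_1,\ldots,u_s)$.
\end{lemma}

\begin{proof}
This is clear for $n\leqslant 1$. Suppose that $n\geqslant 2$.
Let $\mathcal{Q}\subset\mathbb{P}^{s-1}\times\mathbb{P}^{n-1}$ be the divisor $\sum u_ig_i=0$.
By assumption, it is a projective subbundle over $\mathbb{P}^{n-1}$.
Thus, its Chow ring is generated by the two hyperplane classes $\xi_1$ and $\xi_2$.
The restriction to the generic fiber of the projection $\mathcal{Q}\to\mathbb{P}^{s-1}$ is surjective on Chow groups, and it kills $\xi_1$.
Therefore, the group of zero-cycles on this fiber is generated by $\xi_2^{n-2}$, which has degree $2$.
In particular, the generic fiber has no rational points.
\end{proof}

\begin{lemma}
\label{lemma:place}
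Let $F$ be a field that contains $\mathbb{C}$, and let $y^0\in F^m$.
Suppose that the system \eqref{equation:system} with $y=y^0$ has no non-zero solution in $F^M$. Then \eqref{equation:system} is anisotropic.
\end{lemma}

\begin{proof}
Suppose that $v\in\mathbb{C}[y]^M$ is a non-zero solution. Expand it over $F$ in monomials in the variables $y_i-y_i^0$.
Let $\mu$ be the lexicographically smallest monomial that occurs, and let $v_0\in F^M$ be its coefficient.
The coefficient of $\mu^2$ in $q_i(v)$ is $q_i(v_0)$, and the coefficient of $\mu$ in $\ell_j(y,v)$ is $\ell_j(y^0,v_0)$.
Thus, $v_0$ is a non-zero solution for $y=y^0$, which is a contradiction.
\end{proof}

\subsection{Blocks.}

Suppose that $V$, $S$, and $p$ satisfy \eqref{equation:star}.
Join two distinct points $x$ and $x^\prime$ of $V$ by an edge if $x+x^\prime=2\gamma$ for some $\gamma\in S$, and call $\gamma$ the \emph{label} of this edge.
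The ends of an edge are congruent modulo $2\mathbb{Z}^d$. Distinct edges with a common end have distinct labels.

Let $T\subset V$ be a non-empty set contained in one class modulo $2\mathbb{Z}^d$.
Denote by $\Delta(T)$ the largest degree of a vertex in the graph induced on $T$.
A maximal subset of $T$ without edges has at most $p$ elements, and every other point of $T$ is joined to one of them. This gives
\begin{equation}
\label{equation:degree}
|T|\leqslant p\big(\Delta(T)+1\big).
\end{equation}

Let $V_1,\ldots,V_c$ be the non-empty intersections of $V$ with the classes modulo $2\mathbb{Z}^d$.
In each $V_\beta$, choose a vertex $x_\beta$ of largest degree.
Let $B_\beta$ be the set that consists of $x_\beta$ and all its neighbours. We call it a \emph{block}.
By \eqref{equation:degree}, we have
$$
M=\sum_{\beta=1}^{c}|B_\beta|\geqslant\frac{|V|}{p}.
$$
We introduce one variable $z_x$ for each point $x$ of each block, and we write $z_\beta=(z_x)_{x\in B_\beta}$.

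\subsection{Quadratic forms.}

For $\gamma\in S$ and $1\leqslant j\leqslant p$, let $q_{\gamma,j}^\beta$ be a general linear combination of the monomials $z_xz_{x^\prime}$,
where $\{x,x^\prime\}$ runs over the edges in $B_\beta$ with label~$\gamma$.
If there are no such edges, this form is zero. Put
\begin{equation}
\label{equation:q}
q_{\gamma,j}(z)=\sum_{\beta=1}^{c}q^\beta_{\gamma,j}(z_\beta).
\end{equation}

\begin{lemma}
\label{lemma:block}
For each $\beta$, the common zero set of all forms $q^\beta_{\gamma,j}$ in $\mathbb{C}^{B_\beta}$ has dimension at most $p$.
\end{lemma}

\begin{proof}
Let $T$ be a non-empty subset of $B_\beta$. Consider the torus $(\mathbb{C}^*)^T$ of vectors with support $T$.
The edges in $T$ have at least $\Delta(T)$ distinct labels.
For each such label $\gamma$ and each $j$, the form $q^\beta_{\gamma,j}$ restricts to a general linear combination of a non-empty set of monomials.
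Thus, it is a general member of a linear system without base points on the torus.
These members are chosen independently.
Hence, their common zero set in $(\mathbb{C}^*)^T$ is either empty or has dimension at most
$$
|T|-p\Delta(T),
$$
which does not exceed $p$ by \eqref{equation:degree}. There are finitely many subsets $T$, so we are done.
\end{proof}

By Lemma~\ref{lemma:block}, there are complex numbers $\lambda_{j,x}$ such that the subspace
$$
\Lambda_\beta=\Big\{w\in\mathbb{C}^{B_\beta}\ \Big|\ \sum_{x\in B_\beta}\lambda_{j,x}w_x=0\ \text{for } 1\leqslant j\leqslant p\Big\}
$$
contains no common zero of the forms $q^\beta_{\gamma,j}$ other than the origin.
Let $E$ be the field of rational functions in independent variables $u_{\gamma,j}$.
By Lemma~\ref{lemma:generic}, the form
$$
\varphi_\beta=\sum_{\gamma,j}u_{\gamma,j}q^\beta_{\gamma,j}
$$
is anisotropic on $\Lambda_\beta\otimes E$ for every $\beta$.

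\subsection{Bilinear forms.}

Put $S^\prime=S\cup\{x_1,\ldots,x_c\}$, and introduce a variable $y_\gamma$ for every $\gamma\in S^\prime$.
If $x\in B_\beta$, then $(x+x_\beta)/2\in S^\prime$. Thus, for $1\leqslant\beta\leqslant c$ and $1\leqslant j\leqslant p$, we can put
\begin{equation}
\label{equation:l}
\ell_{\beta,j}(y,z)=\sum_{x\in B_\beta}\lambda_{j,x}\,y_{(x+x_\beta)/2}\,z_x.
\end{equation}
The forms \eqref{equation:q} and \eqref{equation:l} give a system of type $(M,|S^\prime|,pc,p|S|)$, and $|S^\prime|\leqslant|S|+c$.
Therefore, Proposition~\ref{proposition:midpoints} follows from Lemma~\ref{lemma:admissible} and

\begin{lemma}
The system given by \eqref{equation:q} and \eqref{equation:l} is anisotropic.
\end{lemma}

\begin{proof}
Let $F=E(t_1,\ldots,t_d)$. For $\gamma\in\mathbb{Z}^d$, denote by $t^\gamma$ the corresponding Laurent monomial.
We apply Lemma~\ref{lemma:place} to the point $y_\gamma=t^\gamma$.

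Suppose that $z\in F^M$ is a non-zero solution at this point.
We may assume that its coordinates are Laurent polynomials over $E$.
For $x\in B_\beta$, put
$$
w_x=t^{(x+x_\beta)/2}z_x.
$$
The vanishing of the forms \eqref{equation:l} means that $w_\beta=(w_x)_{x\in B_\beta}$ is a Laurent polynomial with coefficients in $\Lambda_\beta\otimes E$.
If $\{x,x^\prime\}$ is an edge in $B_\beta$ with label $\gamma$, then
$t^\gamma z_xz_{x^\prime}=t^{-x_\beta}w_xw_{x^\prime}$. Hence, we have
\begin{equation}
\label{equation:sum}
0=\sum_{\gamma,j}u_{\gamma,j}t^\gamma q_{\gamma,j}(z)=\sum_{\beta=1}^{c}t^{-x_\beta}\varphi_\beta(w_\beta).
\end{equation}

Now we use Springer's parity argument. Order $\mathbb{Z}^d$ lexicographically.
If $w_\beta\ne 0$, let $v_\beta t^{\mu_\beta}$ be its leading term.
Then $\varphi_\beta(v_\beta)\ne 0$, so that the corresponding summand in \eqref{equation:sum} has leading exponent $2\mu_\beta-x_\beta$.
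These exponents are distinct for distinct $\beta$, because the points $x_\beta$ lie in distinct classes modulo $2\mathbb{Z}^d$.
Thus, the term with the largest of them does not cancel, which contradicts \eqref{equation:sum}.
\end{proof}

\section{Intersections of large dimension}
\label{section:large}

The following standard construction shows that the exponent in \eqref{equation:main} cannot be replaced by $2$.

\begin{proposition}
Let $X$ be a smooth complete intersection of $k\geqslant 3$ quadrics in $\mathbb{P}^N$.
If $N\geqslant k(k+4)/2$, then $X$ is cylindrical.
\end{proposition}

\begin{proof}
We have $N\geqslant 3k$ and
$$
(k+1)(N-k)\geqslant k\binom{k+2}{2}.
$$
By \cite[Th\'eor\`eme~2.1]{DM}, these inequalities imply that $X$ contains a linear subspace of dimension $k$.
We may assume that it is given by $x_{k+1}=\cdots=x_N=0$. Then
$$
Q_i=\sum_{j=0}^{k}a_{ij}x_j+b_i,
$$
where $a_{ij}$ and $b_i$ are forms in $x_{k+1},\ldots,x_N$.
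Let $R^\prime$ be the subalgebra of \eqref{equation:ring} generated by these variables.
It is a domain, and the matrix $(a_{ij})$ has $k$ rows and $k+1$ columns.
Hence, there is a non-zero vector $(g_0,\ldots,g_k)$ over $R^\prime$ with $\sum_ja_{ij}g_j=0$ for every~$i$.
Then
$$
\sum_{j=0}^{k}g_j\frac{\partial}{\partial x_j}
$$
is a non-zero derivation of $R$ whose square kills all variables.
It is locally nilpotent, so that $X$ is cylindrical by Lemma~\ref{lemma:cone}.
\end{proof}

\appendix

\section{Lattice points in balls}
\label{section:lattice}

Here we prove Proposition~\ref{proposition:lattice}.
All balls are closed Euclidean balls in $\mathbb{R}^d$, and $\omega(\rho)$ is the volume of a ball of radius $\rho$.
We use two classical results.

The first one is the mean value formula of Siegel and Rogers \cite{Siegel,Rogers55}.
Let $1\leqslant j\leqslant d-1$, and let $\Omega\subset(\mathbb{R}^d)^j$ be a Borel set.
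Choose a lattice of covolume $1$ in $\mathbb{R}^d$ at random with respect to the invariant probability measure.
Then the expected number of linearly independent $j$-tuples of lattice vectors in $\Omega$ is the volume of $\Omega$.

The second one is Rogers' covering theorem \cite{Rogers63}.
There is an absolute constant $C$ such that, for $d\geqslant 9$ and $T>1$, a ball of radius $T\rho$ can be covered by at most $Cd^{5/2}T^d$ balls of radius $\rho$.

Fix $\varepsilon\in(0,1)$, and define $\rho$ by the equality
$$
\omega(\rho)=2^{-\varepsilon d}.
$$

\subsection{Choice of the lattice.}

\begin{lemma}
\label{lemma:lattice}
There is a number $p_0$, which depends only on $\varepsilon$, with the following property.
For every sufficiently large $d$, there is a lattice $\Gamma\subset\mathbb{R}^d$ of covolume $1$ that has at most $p_0$ points in every ball of radius $\rho$.
\end{lemma}

\begin{proof}
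Put $\lambda=2^{\varepsilon/2}$, so that $\omega(\lambda\rho)=\lambda^{-d}$.
Fix a positive integer $j$ such that $\lambda^j>\frac{\lambda}{\lambda-1}$.
Let $\Omega$ be the set of tuples $(v_1,\ldots,v_j)$ such that the points $0,v_1,\ldots,v_j$ lie in a ball of radius $\rho$.

For a tuple in $\Omega$, the points at distance at most $\lambda\rho$ from each of $0,v_1,\ldots,v_j$ form a set that contains a ball of radius $(\lambda-1)\rho$.
By Fubini's theorem, we have
$$
\mathrm{vol}(\Omega)\,\omega\big((\lambda-1)\rho\big)\leqslant\omega(\lambda\rho)^{j+1}.
$$
This gives
$$
\mathrm{vol}(\Omega)\leqslant\Big(\frac{\lambda}{(\lambda-1)\lambda^{j}}\Big)^d.
$$
Thus, $\mathrm{vol}(\Omega)+\omega(\rho)<1$ for large $d$.
By the mean value formula, there is a lattice $\Gamma$ of covolume $1$ that has no non-zero vectors of length at most $\rho$,
and has no linearly independent $j$-tuples in $\Omega$.

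The points of $\Gamma$ in a ball of radius $\rho$ then span an affine subspace of dimension less than $j$,
and their pairwise distances are larger than $\rho$.
In this subspace, the balls of radius $\rho/2$ around these points are disjoint and lie in a ball of radius $3\rho/2$.
Hence, we can take $p_0=3^{j}$.
\end{proof}

\subsection{Choice of the sets.}

Take $\Gamma$ from Lemma~\ref{lemma:lattice}, and identify it with $\mathbb{Z}^d$ as a group.
Put $\theta=2^{-\varepsilon}$. For $\tau\in\mathbb{R}^d$, let
$$
V=\Big\{x\in\Gamma\ \Big|\ \big|\tau+\tfrac{x}{2}\big|\leqslant\sqrt{\tfrac{3}{2}}\,\theta\rho\Big\},\qquad
S=\Big\{\gamma\in\Gamma\ \Big|\ |2\tau+\gamma|\leqslant 2\theta\rho\Big\}.
$$
The lattice $\frac{1}{2}\Gamma$ has covolume $2^{-d}$. Hence, the average of $|V|$ over $\tau$ in its fundamental domain is
$$
2^d\Big(\frac{3}{2}\Big)^{d/2}\theta^d\omega(\rho)=6^{d/2}4^{-\varepsilon d}.
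$$
Fix $\tau$ for which $|V|$ is at least this number.
Since $1<2\theta<2$, the covering theorem and Lemma~\ref{lemma:lattice} give
$$
|S|\leqslant p_0Cd^{5/2}(2\theta)^d\leqslant 2^d
$$
for large $d$. If $S$ is empty, add any point of $\Gamma$ to it.
It remains to check \eqref{equation:star}.

\begin{lemma}
The condition \eqref{equation:star} holds for every integer $p\geqslant p_0/(1-\theta^2)$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_n$ be distinct points of $V$ that are congruent modulo $2\Gamma$.
Suppose that no two of them have their midpoint in $S$. We must show that $n\leqslant p$.

Put $\alpha_i=\tau+x_i/2$. These points lie in one translate of $\Gamma$.
If $i\ne l$, then $|\alpha_i+\alpha_l|>2\theta\rho$, and the parallelogram law gives
$$
|\alpha_i-\alpha_l|^2=2|\alpha_i|^2+2|\alpha_l|^2-|\alpha_i+\alpha_l|^2\leqslant 6\theta^2\rho^2-4\theta^2\rho^2=2\theta^2\rho^2.
$$
Let $\overline{\alpha}$ be the centroid of $\alpha_1,\ldots,\alpha_n$. Then
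$$
\frac{1}{n}\sum_{i=1}^{n}|\alpha_i-\overline{\alpha}|^2=\frac{1}{2n^2}\sum_{i,l}|\alpha_i-\alpha_l|^2\leqslant\theta^2\rho^2.
$$
Therefore, at least $(1-\theta^2)n$ of the points $\alpha_i$ lie in the ball of radius $\rho$ with center $\overline{\alpha}$.
By Lemma~\ref{lemma:lattice}, we have $(1-\theta^2)n\leqslant p_0$, so that $n\leqslant p$.
\end{proof}

Since $p_0$ and $\theta$ depend only on $\varepsilon$, this proves Proposition~\ref{proposition:lattice}.

\end{document}
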